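\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\def\ot{\otimes}
\def\CC{\mathbb C}
\def\OO{\mathcal O}
\def\one{\mathbf 1}
\def\sa{\mathsf a}
\def\sbb{\mathsf b}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Separable extremal states of composite quantum systems with fixed marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ranks of the separable extreme points of the set of states in $M_n\ot M_m$ with prescribed marginals are determined, for all dimensions and all marginals. For invertible marginals and $2\le n\le m$, they are the integers from $m$ up to Parthasarathy's bound $\sqrt{n^2+m^2-1}$. The only exceptions are the ranks $n$ and $n+1$ when $n=m$ and both marginals are normalised identities. In particular, extremality forces entanglement in exactly three cases.
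\end{abstract}

\section{Introduction}

A state of a system with Hilbert space $\CC^n\ot\CC^m$ is a positive semidefinite matrix $\rho\in M_n\ot M_m$ of trace one. Its two partial traces are its marginals. The states with given marginals $\rho_1\in M_n$ and $\rho_2\in M_m$ form a compact convex set $\mathcal C[\rho_1;\rho_2]$. All of them are supported on the tensor product of the ranges of $\rho_1$ and $\rho_2$. So we assume that the marginals are invertible and that $2\le n\le m$.

\head{Definition-1} A state is separable if it is a convex combination of pure product states, and entangled otherwise.

\medskip
The following result is due to Parthasarathy [1]. Equivalent criteria for completely positive maps were given by Landau and Streater [2] and Rudolph [3].

\head{Theorem-1} A state $\rho$ is extreme in $\mathcal C[\rho_1;\rho_2]$ if and only if no nonzero self-adjoint operator supported on its range has both partial traces zero. The rank of an extreme point is at most $\sqrt{n^2+m^2-1}$.

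\medskip
Two questions have been pursued since. The first is whether extreme points are entangled. Those of $\mathcal C[\frac12I;\frac12I]$ are the maximally entangled pure states [1], and Kanmani [4] found an entangled extreme point of rank two in $\mathcal C[\frac12I_2;\frac13I_3]$. On the other hand, the extreme classical-quantum channels of Horodecki, Shor and Ruskai [5] give separable extreme points of rank $m$.

The second question, raised by Rudolph [3], is whether the bound of Theorem-1 is attained. For $\mathcal C[\frac1nI;\frac1nI]$ this was shown by Ohno [6] when $n=3,4$, and by Devendra, Dey and Dey [7] when $n=5,9,12$ and $n=15,20,\dots,70$. The latter paper also treats some cases with $n\le3$, $n<m$. The work closest to ours is that of Bala and Rana [8], which tabulates the known cases. For each $n<m$ and one particular pair of marginals, they construct a separable extreme point of rank $m$. This attains the bound when $n^2<2m+2$.

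In this note we find all the ranks of separable extreme points, for every pair of marginals (Theorem-2). Both questions are answered as a consequence. Extremality always refers to the whole of $\mathcal C[\rho_1;\rho_2]$. This is a stronger requirement than extremality among its separable elements, which is studied for unital channels in [9].

\section{Gram matrices and separable composite states}

The entrywise product is written $\circ$, and $\one$ is the vector of ones. Annihilators $U^\perp$ are taken for the bilinear pairing. A $q$-dimensional subspace is \emph{in general position} if it projects bijectively onto every set of $q$ coordinates. Its annihilator is then also in general position. The word \emph{generic} refers to the Zariski topology.

For a square matrix $G$ let $N(G)$ and $N'(G)$ be its right and left kernels. Put
\[
T(G)=\{V: VN(G)=0,\ N'(G)V=0\},\qquad L(G)=\{W: W\circ G\in T(G)\}.
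\]
The space $T(G)$ has dimension $(\operatorname{rank}G)^2$, and $L(G)$ contains the constant matrices. For a rank $r$ we write
\[
k=r-n,\quad l=r-m,\quad c=n+m-r,\quad \delta=n^2+m^2-r^2=c^2-2kl .
\]
For a list $\lambda$ of nonzero real numbers, $\OO(\lambda)$ is the complex similarity class of $\diag(\lambda,0,\dots,0)$; the size will be clear from the context.

\head{Definition-2} Let $\lambda,\mu$ be such lists, of lengths $n,m$ and with equal sums. Let $\mathcal F$ be the variety of pairs of $r\times r$ matrices $(G,H)\in\OO(\lambda)\times\OO(\mu)$ with equal diagonals. A pair in $\mathcal F$ is \emph{good} if $\dim (L(G)\cap L(H))\le\delta$. A class of $r\times r$ matrices is \emph{ample} if $r\ge4$ and every eigenvalue, including zero, has multiplicity at most $r-2$.

\medskip
Goodness is a Zariski open condition, since the kernels have constant dimension.

\head{Lemma-1} Let $\lambda,\mu$ be the spectra of $\rho_1,\rho_2$. There is a separable extreme point of rank $r$ if and only if $r\ge m$ and some self-adjoint pair in $\mathcal F$ satisfies
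\begin{equation}\label{onto}
T(G)\circ H+G\circ T(H)=M_r .
\end{equation}
If $G$ has no zero entry, (\ref{onto}) holds exactly when $(G,H)$ is good.

\begin{proof}
Write a separable extreme point as a mixture of the fewest possible product vectors $a_j\ot b_j$. We claim that these are independent. Otherwise take a minimal dependent subfamily, of size $s$, whose two sets of factors span spaces of dimensions $d_1,d_2$. Sylvester's rank inequality, applied to the dependence $\sum t_ja_jb_j^T=0$, gives $d_1+d_2\le s$. The corresponding part of the mixture has rank $s-1$ and is extreme for its own marginals. By Theorem-1, $(d_1+d_2-1)^2\le d_1^2+d_2^2-1$, so $d_1=1$ or $d_2=1$. That part is then a mixture of $s-1$ product vectors, which contradicts minimality.

So there are $r$ terms, and $r\ge m$. Normalise so that $\|a_j\|^2=\|b_j\|^2$ is the weight of the $j$th term, and let $A,B$ have columns $a_j,b_j$. The marginals are $AA^*$ and $BB^*$, and $(G,H)=(A^*A,B^*B)\in\mathcal F$. Every self-adjoint pair in $\mathcal F$ with positive diagonal arises in this way.

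By Theorem-1, extremality means that the compressions of the operators $Y\ot I+I\ot Z$ to the range exhaust all operators on it. Their matrices of inner products are $(A^*YA)\circ H+G\circ(B^*ZB)$, which gives (\ref{onto}). Conversely, (\ref{onto}) forces the diagonal to be positive and the $r$ product vectors to be independent.

Finally, if $G$ has no zero entry, the kernel of $(V,V')\mapsto V\circ H-G\circ V'$ on $T(G)\oplus T(H)$ consists of the pairs $(W\circ G,W\circ H)$ with $W\in L(G)\cap L(H)$.
\end{proof}

We shall use one explicit matrix several times. In any size at least four, take distinct numbers $\tau_j$ and nonzero numbers $\omega_j$ with $\sum\omega_j\tau_j^e=0$ for $e=0,1,2$. Put
\begin{equation}\label{F}
F_{ij}=(\tau_i-\tau_j)\omega_j,\qquad E=\operatorname{span}(\one,\tau).
\end{equation}
The zero entries of $F$ are exactly the diagonal ones. Its range is $E$, its row space is $\omega\circ E$, and $F^2=0$.

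The next lemma is related to the results on spaces of frames in [10, 11].

\head{Lemma-2} Let $\OO$ be ample. The map $\diag$ from $\OO$ to the hyperplane of vectors with the correct sum is onto and flat, hence open, and its fibres are irreducible. A generic element of any fibre has nonzero off-diagonal entries and both kernels in general position.

\begin{proof}
For $G\in\OO$ let $U$ be the sum of the eigenspaces for a fixed set of eigenvalues. We choose this set so that $U\supset N(G)$ and both $a=\dim U$ and $b=r-a$ are at least two. The map $G\mapsto(U,\,G|_U,\,G|_{\CC^r/U})$ is an affine bundle with fibres $G+U\ot U^\perp$.

The annihilator of $\diag(U\ot U^\perp)$ consists of the diagonal matrices preserving $U$. Its dimension is the largest $q$ for which $U=U_1\oplus\dots\oplus U_q$ along a partition of the coordinates. Over the open set $q=1$, every fibre of $\diag$ is thus an irreducible affine bundle of dimension $\dim\OO-r+1$.

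Let $q\ge2$, and let $a_i,b_i$ be the dimension and codimension of $U_i$ in its block. Such subspaces have codimension
\[
\tfrac12\sum_i\big(a_i(b-b_i)+b_i(a-a_i)\big)\ge q
\]
in the Grassmannian, since $a,b\ge2$ makes every summand at least two. The fibre of $\diag$ gains at most $q-1$ dimensions over them. But each of its components has dimension at least $\dim\OO-r+1$. Hence the fibres are irreducible and of constant dimension, which for a map of smooth varieties implies flatness.

In any fibre, $(U,G|_U)$ takes generic values. So $U$ and $N(G)$ are generically in general position, and by transposition so is $N'(G)$. Now choose any four coordinates and divide the others into sets of sizes $a-2$ and $b-2$. Let $U_0\subset U$ and $U_0'\subset U^\perp$ consist of the vectors vanishing on the first and the second set respectively. On the four coordinates they are mutually annihilating planes in general position. After a diagonal similarity they become $E$ and $\omega\circ E$. Thus $U_0\ot U_0'$ contains a matrix with zero diagonal and with the $4\times4$ block $F$. Adding multiples of it shows that no off-diagonal entry vanishes on a whole fibre.
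\end{proof}

It follows that the pull-back of $\diag$ to any irreducible variety is irreducible. In particular $\mathcal F$ is irreducible if either class is ample.

One class that is not ample will also occur, namely $\OO(\mu)$ with $\mu$ constant and a one-dimensional kernel. For the diagonal $p$ we then always use
\begin{equation}\label{simplex}
H=\mu I-\one q^T,\qquad q_j=\mu-p_j,
\end{equation}
whose kernels are spanned by $\one$ and $q^T$.

\head{Lemma-3} If $\OO(\lambda)$ is ample, the self-adjoint pairs are Zariski dense in $\mathcal F$. If moreover $\lambda,\mu$ are the spectra of $\rho_1,\rho_2$ and a good pair exists, then there is a separable extreme point of rank $r$.

\begin{proof}
Take self-adjoint circulants $G,H$ in the two classes. They have the same constant diagonal. Exchanging two unequal eigenvalues changes $G_{j,j+1}$, so we may assume that it is nonzero. Then the vectors $\diag[X,G]$ span the vectors of sum zero, and $(G,H)$ is a smooth point of the irreducible variety $\mathcal F$. It is a real point for the involution $(G,H)\mapsto(G^*,H^*)$, so the real points are dense. The second statement now follows from Lemmas 1 and 2.
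\end{proof}

We may therefore work with matrices that are not self-adjoint, and let them tend to infinity. We use the following consequence of the compactness of the Grassmannian. If every limit of vectors $W_t\in\mathcal S_t$, along any sequence $t\to\infty$, lies in a subspace $\mathcal S$, then $\dim\mathcal S_t\le\dim\mathcal S$ for large $t$.

We need two ways of enlarging an index set $S$ to $S\cup K$. The first adds zero eigenvalues. Given $G^1$ on $S$, an $S\times K$ matrix $x$ and a $K\times S$ matrix $y=\gamma G^1$, put
\begin{equation}\label{ext}
G=\begin{pmatrix}G^1-xy\\ y\end{pmatrix}\begin{pmatrix}I&x\end{pmatrix}.
\end{equation}
This is similar to $G^1\oplus0$. Every $V\in T(G)$ obeys the same column and row relations as $G$, in particular
\begin{equation}\label{rel}
V_{\cdot K}=V_{\cdot S}\,x,\qquad V_{K\cdot}=\gamma\,(V_{S\cdot}+xV_{K\cdot}).
\end{equation}
The second adds nonzero eigenvalues.

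\head{Lemma-4} Split $\mu$ into $\mu^S$ and $(\mu_i)_{i\in K}$. Let $G$ lie in the ample class $\OO(\lambda)$, with $G_{ii}=\mu_i$ for $i\in K$. Let $H\in\OO(\mu^S)$ be a matrix on $S$ with the same diagonal as $G_{SS}$, and let $u\in N'(H)$, $v\in N(H)$. Consider the $W\in L(G)$ such that $W_{SS}\in L(H)$ and
\begin{equation}\label{weak}
\sum_{j\in S}u_j\nu_j(W_{ij}-W_{ii})=0,\qquad \sum_{j\in S}v_j\nu'_j(W_{ji}-W_{ii})=0
\end{equation}
for all $i\in K$, $\nu\in N(H)$, $\nu'\in N'(H)$. If they form a space of dimension at most $\delta$, then a good pair exists.

\begin{proof}
Let $\Omega_{iS}=-u$ and $\Omega_{Si}=v$ for $i\in K$, the other entries being zero. Put $H_\epsilon=e^{\epsilon\Omega}(H\oplus\diag(\mu_i))e^{-\epsilon\Omega}$. By Lemma-2 there are $G_\epsilon\to G$ with $(G_\epsilon,H_\epsilon)\in\mathcal F$. Up to $O(\epsilon^2)$, row $i$ of $H_\epsilon$ is $\mu_i(\epsilon u,e_i^T)$, and the kernel consists of the vectors $(\nu,-\epsilon(u\nu)\one)$. So the equations of $L(H_\epsilon)$ for row $i$, divided by $\epsilon\mu_i$, tend to the first equations in (\ref{weak}). Columns are alike. The equations for the indices in $S$ tend to $W_{SS}\in L(H)$.
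\end{proof}

\section{Present work: separable extremal states in $M_n\ot M_m$}

\head{Theorem-2} Let $2\le n\le m$, and let $\rho_1\in M_n$ and $\rho_2\in M_m$ be invertible states.
\begin{enumerate}
\item If $n=m$ and $\rho_1=\rho_2=\frac1nI$, then $\mathcal C[\rho_1;\rho_2]$ has a separable extreme point of rank $r$ if and only if $n+2\le r\le\sqrt{2n^2-1}$.
\item In every other case it has one if and only if $m\le r\le\sqrt{n^2+m^2-1}$.
\end{enumerate}

The main step is the following.

\head{Proposition-1} Let $k\ge l\ge1$, $c\ge1$ and $2kl<c^2$. If $k=1$, suppose that $\lambda$ is not constant. Then $\mathcal F$ contains a good pair.

\begin{proof}[Proof of Theorem-2]
The bounds $m\le r\le\sqrt{n^2+m^2-1}$ come from Lemma-1 and Theorem-1. In case 1, if $r=n$ then $G=H=I/n$. If $r=n+1$ then $nG=I-uu^*$ and $nH=I-vv^*$ with $|u_j|=|v_j|$, so $G=H$ after a change of the phases of the $b_j$. In both situations the left side of (\ref{onto}) has dimension less than $r^2$.

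For existence, we may assume when $n=m$ that $\lambda$ is constant only if $\mu$ is. If $r>m$, then $\OO(\lambda)$ is ample, and Proposition-1 and Lemma-3 apply.

If $r=m$, then $T(H)=M_r$. As in [5], it is enough to find a self-adjoint pair in which $G$ has no zero entry. For an ample class, Lemmas 2 and 3 provide one. Otherwise, either an eigenvalue has multiplicity $r-1$ or $r=3$. In these two cases a non-scalar self-adjoint circulant in the class has no zero entry.
\end{proof}

We prove Proposition-1 for $k\ge3$ in 3.1--3.3, and for $k\le2$ in 3.4. The idea is to degenerate $G$ so that certain zero entries, chosen in advance, force entries of $W$ to coincide.

\subsection{The pattern of zeros}

Let $k\ge3$, so that $c\ge3$ and $l<c$. Define
\[
\begin{array}{lll}
s=c,& k_0=0,&\text{if }k\ge c,\\
s=\min(k,2(c-l)),\quad& k_0=k-s,\quad&\text{if }k<c,
\end{array}
\]
and put $c_0=c-s$. Then $s\ge3$, since $k=l=c-1\ge3$ would contradict $2kl<c^2$. If $k<c$, then $c_0\ge1$ and $l\le c_0+s/2$. If $k_0>0$, then $4\le s=2(c-l)<k<c$, and so
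\begin{equation}\label{descent}
l\ge4,\qquad l>c_0,\qquad c_0^2-2k_0l=\delta .
\end{equation}

Divide the $r$ indices into a set $O$ of size $c_0+k_0+l$, a set $C=\mathbb Z/s$, and a set $K$ of size $k-k_0$. Put $S=O\cup C$ and fix $o\in O$. The set $K$ contains a copy $\bar C=\{\bar h:h\in C\}$ of $C$. If $k>c$ it contains $k-c$ further indices, called \emph{spare}. We attach these to the points of $C$ as evenly as possible. Put
\[
R_h=\{h,\bar h\}\cup\{\text{spares at }h\},\qquad R'_j=\{j,\bar j\}\cup\{\text{spares at }j-1\}.
\]

A \emph{marking} gives to each $i\in K\cap R_h$ a set $J_i\subset C\setminus\{h+1\}$, and to each $i\in K\cap R'_j$ a set $J_i'\subset C\setminus\{j-1\}$. The cells $(h,j)$ with $j\in J_i$ carry a row mark, and those with $h\in J_i'$ carry a column mark. A cell with marks of both kinds is \emph{double}. If $k<c$, we also put $o$ into $J_{\bar0}$.

\head{Lemma-5} The spares can be attached and a marking chosen so that:
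\begin{enumerate}
\item[(i)] No cell has two marks of the same kind. The edges $\{h,j-1\}$, one for each double cell $(h,j)$, form a forest.
\item[(ii)] No cell $(h,h)$ is double. Each cyclic diagonal $j-h=\text{constant}$ has a cell that is not double, and at least two if $s$ is even.
\item[(iii)] Every $J_i$ and $J_i'$ has between $l-c_0$ and $l$ elements. For $l\le2$ it has exactly $l$, except that when $s=3$ and $l=2$ we have $J_{\bar0}=\{o\}$ and $J_{\bar h}=\{h+2\}$ for $h=1,2$.
\end{enumerate}

\begin{proof}
Suppose $k<c$. Put column marks on the diagonals $j-h=2,\dots,\lceil s/2\rceil$, and row marks on the diagonals $j-h=\lceil s/2\rceil+1,\dots,s-1$. Add row marks at $(h,h+2)$ for $1\le h\le s-2$, and column marks at $(h,h)$ for $0\le h\le s-2$. For odd $s$, add these two marks for $h=s-1$ as well. For even $s$, add instead a row mark at $(s-1,s-1)$ and a column mark at $(0,s-1)$.

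The forest is the path $1,\dots,s-1$ together with one edge to $0$. Counting $o$, every $J_i$ has $\lfloor s/2\rfloor$ elements and every $J_i'$ has $\lceil s/2\rceil$. Cut down any set with more than $l$ elements to size $l$, keeping $o$. Then (i)--(iii) hold.

Suppose $k\ge c$, and let $k_h=|K\cap R_h|=|K\cap R'_{h+1}|$. Shift the column labels by one, so that the cells are the arcs $(h,j)$, $h\ne j$, on $c$ points. We need $lk_h$ row marks in row $h$ and $lk_h$ column marks in column $h$.

Call a set of marks independent if its double cells form a forest, which is required to have at most $c-2$ edges when $c$ is even. This defines a matroid, obtained from a truncated graphic matroid by doubling every element in series. The rank of a set of marks is the number of cells it meets plus the rank of its double cells. Rado's theorem [12] says that a finite family of sets in a matroid has an independent transversal if the union of any $q$ of them has rank at least $q$. So we must show, for any sets $A$ of rows and $B$ of columns, that
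\[
D=l\sum_{h\in A}k_h+l\sum_{h\in B}k_h
\]
is at most the rank of the set of all their possible marks. If $A$ or $B$ is empty, this follows from $lk_h\le2kl/c<c$.

Otherwise put $a=c-|A|$ and $b=c-|B|$. The double cells connect $A\cup B$. So the rank is $c^2-ab-1$, except that it is $c^2-ab-2$ when $c$ is even and $|A\cup B|=c$.

Any $a$ of the numbers $k_h$ have sum at least $ka^2/c^2$. Indeed, write $k=ec+f$ with $e\ge1$ and $0\le f<c$. The least such sum is piecewise linear in $a$, with one break at $a=c-f$. By convexity it suffices to check that point, where the inequality reads $ec^2\ge(ec+f)(c-f)$. Consequently
\[
D\le2kl-\frac{kl}{c^2}(a^2+b^2)\le\frac{2kl}{c^2}(c^2-ab)<c^2-ab .
\]
In the exceptional case $2kl\le c^2-2$ and $ab\le c^2/4$, so the last gap exceeds one. Thus Rado's condition holds, and the marks exist.

Next we arrange that the double cells do not fill a row or a column. Suppose they fill row $h$. Some $j\ne h$ has $lk_j<c-1$, since $kl<c(c-1)$. Move the column mark of $(h,j)$ to a cell of column $j$ that has none. As $j$ was a leaf, we still have a forest, and it fills no row or column. A full column is treated in the same way.

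There is now a directed Hamiltonian cycle with no double arc. For a random cycle contains each arc with probability $1/(c-1)$, which settles the case of fewer than $c-1$ double arcs. If there are $c-1$, the mean number on a cycle is one. Two of them have different tails and different heads, and so lie on a common cycle; hence some cycle has none.

Renumber the points, with their spares, so that this cycle is $h\to h-1$. Undo the shift, and share the marks among the indices of $K$, giving $l$ of each kind to each.
\end{proof}

\subsection{The degeneration}

Split $\lambda$ into $\lambda^O$ and $(\lambda_h)_{h\in C}$, and $\mu$ into $\mu^S$ and $(\mu_i)_{i\in K}$. We first fix a matrix $G^\sharp\in\OO(\lambda^O)$ on $O$.

If $k_0=0$, take $G^\sharp=\diag(\lambda^O)$. The class $\OO(\mu^S)$ is ample unless $l=1$ and $\mu^S$ is constant. When $l=1$ we choose the splittings so that $\lambda_o$ differs from some member of $\mu^S$. This is possible because $n\ne m$ and the sums are equal.

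If $k_0>0$, split $\mu^S$ further into $\mu^O$ and $(\mu_h)_{h\in C}$. Change two members of $\lambda^O$ to get a list $\lambda^0$ of nonzero reals with the same sum as $\mu^O$. By (\ref{descent}), the case $k\ge c$ of Proposition-1 applies to $\mu^O,\lambda^0$, in that order. That case has $k_0=0$, so there is no circularity. It gives a good pair $(G^\flat,H^\flat)$ on $O$, with $G^\flat\in\OO(\lambda^0)$ and $H^\flat\in\OO(\mu^O)$. By Lemma-2 we may take $G^\flat$ generic in its class. Let $G^\sharp$ be obtained from $G^\flat$ by restoring the two eigenvalues. Then $G^\sharp-G^\flat$ has rank at most two, and the two matrices have the same kernels, which are in general position.

We now introduce the following parameters:
\begin{itemize}
\item a scalar $\theta$, and an $O\times C$ matrix $P$ with columns in the range of $G^\sharp$;
\item a $C\times O$ matrix $\Gamma$, such that $Q=\Gamma G^\sharp$ has $Q_{0o}=0$ if $k<c$;
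\item $C\times C$ matrices $X,Y$ with $Y_{hh}=\mu_{\bar h}-X_{hh}-\theta(QP)_{hh}$;
\item a column $\xi_i$ and a row $\eta_i$, indexed by $C$, for each spare $i$.
\end{itemize}
Let $\Pi$ be the permutation matrix with $\Pi_{h,h+1}=1$, and let $\Lambda=\diag(\lambda_h)$. Define $G_t\in\OO(\lambda)$ by (\ref{ext}), with $G^1=G^\sharp\oplus\Lambda$ and
\[
x_{O\bar C}=\theta P,\qquad x_{C\bar C}=I+t^{-1}\Pi^{-1}X,\qquad y_{\bar CS}=(Q,\ t\Pi+Y).
\]
For a spare $i$ at $h$ put
\[
x_{Oi}=0,\quad x_{Ci}=e_{h+1}+t^{-1}\Pi^{-1}\xi_i,\quad y_{iS}=t^{-1}\mu_i\,(e_h^T+t^{-1}\eta_i\Pi^{-1})\,y_{\bar CS}.
\]
Then $(G_t)_{ii}=\mu_i+O(1/t)$ for $i\in K$. We make this exactly $\mu_i$ by changing first the $Y_{hh}$, and then the factors $\mu_i$ in $y_{iS}$, by $O(1/t)$. This affects none of the limits below.

Let $\Lambda'$ be $\Lambda$ with $\mu_i$ subtracted from entry $h+1$ for each spare $i$ at $h$. Put
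\[
G^0=G^\sharp-\theta PQ,\qquad g=Y+\Pi^{-1}X\Pi-\Lambda' .
\]
Then $(G_t)_{OO}=G^0$ and $(G_t)_{CC}=-t\Pi-g+O(1/t)$. So the diagonal of $G_t$ on $S$ has a limit $p$, with
\begin{equation}\label{p}
p_h=-g_{hh}=\Lambda'_{hh}-\mu_{\bar h}+\theta(QP)_{hh}+X_{hh}-X_{h-1,h-1}\qquad(h\in C).
\end{equation}
By varying $\diag X$ we can give the $p_h$ any values with the correct sum. Adding a constant to $\diag X$ leaves them unchanged.

The last parameters are $H\in\OO(\mu^S)$ with diagonal $p$, and $u\in N'(H)$, $v\in N(H)$. By Lemma-2, or by (\ref{simplex}), the space of all parameters is irreducible. For the same reason there are $(H_t,u_t,v_t)\to(H,u,v)$ to which Lemma-4 applies with $G_t$.

Let $W$ be a limit, as $t\to\infty$, of solutions $W_t$ of the system in Lemma-4. For $V=W_t\circ G_t$, the relations (\ref{rel}) give
\begin{align}
V_{a\bar j}&=V_{aj}+t^{-1}(V_{aC}\Pi^{-1}X)_j+\theta(V_{aO}P)_j,\label{r1}\\
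-V_{Cb}&=V_{\bar Cb}+t^{-1}(\Pi^{-1}X-\Lambda'\Pi^{-1})V_{\bar Cb}\notag\\
&\qquad+t^{-1}\Lambda\Pi^{-1}\Gamma(V_{Ob}+\theta PV_{\bar Cb})+O(t^{-2}\|V_{\cdot b}\|).\label{r2}
\end{align}
For a spare $i$ at $h$ they give
\begin{equation}\label{r3}
V_{ai}=V_{a,h+1}+t^{-1}V_{aC}\Pi^{-1}\xi_i,\qquad \frac t{\mu_i}V_{ib}=V_{\bar hb}+t^{-1}\eta_i\Pi^{-1}V_{\bar Cb}.
\end{equation}
For $a\in R_h$, $b\in R'_j$ and $j\ne h+1$, define $\alpha_{aj}$ and $\beta_{hb}$ as follows, where $i$ denotes a spare:
\[
\begin{array}{lll}
\alpha_{hj}=0,\quad&\alpha_{\bar hj}=\Lambda'_{hj}-X_{h-1,j-1},\quad&\alpha_{ij}=\alpha_{\bar hj}+(\eta_i)_j,\\
\beta_{hj}=0,&\beta_{h\bar j}=X_{hj},&\beta_{hi}=(\xi_i)_h .
\end{array}
\]
Multiply the rows of $G_t$ and $V$ indexed by $C$ by $-1$, and the spare rows by $t/\mu_i$. The entries of $G_t$ in $R_h\times R'_{h+1}$ are then $t+O(1)$. In the other blocks $R_h\times R'_j$ they tend to $g_{hj}+\alpha_{aj}+\beta_{hb}$, plus $\theta(QP)_{hj}$ if $b=\bar j$. For $j\in O$, the entries in $R_h\times\{j\}$ tend to $Q_{hj}$, and those in $\{j\}\times R'_h$ are $-t\theta P_{j,h-1}+O(1)$.

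For generic parameters, $\theta$ and the entries of $P$ and $Q$ are nonzero, apart from the prescribed zero $Q_{0o}$. Put $w_h=W_{h,h+1}$. The leading terms of (\ref{r1})--(\ref{r3}) give
\begin{equation}\label{dup}
\begin{gathered}
W_{ab}=w_h\quad(a\in R_h,\ b\in R'_{h+1}),\\
W_{aj}=W_{hj},\quad W_{jb}=W_{jh}\quad(a\in R_h,\ b\in R'_h,\ j\in O).
\end{gathered}
\end{equation}
The equation for $W_{\bar0o}$ is omitted if $k<c$. In the blocks $R_h\times R'_j$ with $j\ne h+1$, the terms of order one give
\begin{equation}\label{block}
(g_{hj}+\alpha_{aj}+\beta_{hb})W_{ab}=g_{hj}W_{hj}+\alpha_{aj}w_{j-1}+\beta_{hb}w_h+\theta\,\ell_{ab}(W).
\end{equation}
Here $\ell_{ab}$ collects the terms containing $P$. It is linear in the entries of $W$ outside $O\times O$, with coefficients polynomial in the parameters.

The null vectors of $G^\sharp$, extended by zeros, are null vectors of $G_t$. Hence
\begin{equation}\label{old}
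\sum_{j\in O}Q_{hj}\nu_jW_{hj}=0,\qquad\sum_{j\in O}P_{j,h-1}\nu'_jW_{jh}=0
\end{equation}
for $h\in C$, $\nu\in N(G^\sharp)$ and $\nu'\in N'(G^\sharp)$.

Let the \emph{outer system} consist of (\ref{weak}), (\ref{dup})--(\ref{old}), and the equations of $W_{SS}\in L(H)$ for the rows and columns in $C$. Its unknowns are the entries outside $O\times O$. If all these vanish, then $W$ satisfies the \emph{inner system}
\begin{equation}\label{inner}
\begin{gathered}
W_{OO}\circ G^0\in T(G^\sharp),\qquad W_{OO}\oplus0\in L(H),\\
\big(\Gamma(W_{OO}\circ G^0)\big)_{-1,o}=0\quad\text{if }k<c .
\end{gathered}
\end{equation}
The last equation is the limit of $t$ times the entry $(0,o)$ of (\ref{r2}), because $(G_t)_{\bar0o}=0$ and $(G_t)_{0o}=O(1/t)$.

Put $\varepsilon=1$ if $k<c$, and $\varepsilon=0$ otherwise. We shall bound the dimensions of the solution spaces of the two systems by
\begin{equation}\label{bounds}
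s^2+2sc_0-2l(k-k_0)+\varepsilon\qquad\text{and}\qquad c_0^2-2k_0l-\varepsilon .
\end{equation}
These numbers add up to $\delta$, so Lemma-4 will give a good pair. Both systems make sense for all values of the parameters, and each bound is an open condition on an irreducible space. It is therefore enough to prove each bound at one point, and the two points may differ.

\subsection{Counting the solutions}

\head{The inner system.} Take $\theta=1$, and let row $-1$ of $\Gamma$ be $e_o^T$. The last equation of (\ref{inner}) becomes $G^0_{oo}W_{oo}=0$.

If $k_0=0$, use column $1$ of $P$, row $1$ of $\Gamma$ and $\diag X$ to make $p$ generic. Take $H$ with no zero entry and with kernels in general position. The elements of $T(H)$ supported on $O\times O$ form a space of dimension $(|O|-l)^2=c_0^2$. If $c_0\ge1$, their entry $(o,o)$ is not identically zero. This gives the second bound in (\ref{bounds}).

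If $k_0>0$, then $s\ge4$. Use columns $1,2$ of $P$ and rows $1,2$ of $\Gamma$ to make $G^0=G^\flat$. By (\ref{p}) we may take $H=H^\flat\oplus\diag(\mu_h)$. The system says that $W_{OO}\in L(G^\flat)\cap L(H^\flat)$ and $W_{oo}=0$. This excludes the nonzero constant matrices, so the dimension is at most $\delta-1$, as required.

\head{The outer system.} Take $\theta=0$. The diagonal of $H$ is then fixed on $O$, and free on $C$ apart from its sum. Choose $H,u,v,P,\Gamma$ generic subject to this. Then $p_h\ne0$ on $C$, and $u,v$ have no zero on $C\cup\{o\}$. In the case (\ref{simplex}) this uses our choice of $\lambda_o$. Write $N=N(H)$, and let $N_J$ consist of the vectors of $N$ vanishing on $J$.

\head{Lemma-6} For $h\in C$ and $J=J_{\bar h}$, the restriction to $O$ of
\[
Q_{h\cdot}\circ N(G^\sharp)+H_{h\cdot}\circ N+u\circ N_J
\]
has dimension $k_0+2l-|J|$. The corresponding statement holds for columns.

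\begin{proof}
Let $l\ge3$. By openness it suffices to find one suitable choice of the parameters. Divide $O$ into sets $O_1\ni o$, $O_2$, $O_3$ of sizes $l,c_0,k_0$. Since $\dim N^\perp=c_0+k_0+s$, some $z\in N^\perp$ vanishes on $O_2\cup O_3$ and nowhere on $O_1$. We show that row $h$ of $H$ can be changed to $z$ while keeping $N$, $u$ and the diagonal on $O$.

The functional $\nu\mapsto u\nu$ on $N$ is generic, as $H$ is diagonalisable. So some $\nu^0\in N$ has $u\nu^0=0$ and $\nu^0_h=1$. Also, the space $N^1=\{\nu\in N:u\nu=\nu_h=0\}$ has dimension $l-2$ and vanishes identically at no point of $O$. Replace $H$ by $H+\nu^0(z-H_{h\cdot})+Z$, where $Z\in N^1\ot N^\perp$ restores the diagonal on $O$.

Such a $Z$ exists. Otherwise some $d\ne0$ supported on $O$ would satisfy $d\circ N^1\subset N$. Then $d\circ N^1\ne0$, so $d$ has at least $|S|-l+1>l$ nonzero entries. Multiplication by $d$ is therefore injective on $N$, and embeds $N^1$ in $N_C$. But $\dim N_C=\max(l-s,0)<l-2$.

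Now take $Q_{h\cdot}$ vanishing on $O_2\cup\{o\}$ and nowhere on $O_3$. This is possible as $G^\sharp$ has rank $c_0+l$. On $O$, the second summand is $\CC^{O_1}$, and the first two add up to $\CC^{O_1\cup O_3}$. The third projects injectively to $\CC^{O_2}$, since $|J|+c_0\ge l$. This proves the case $l\ge3$, and the argument for columns is the same.

Let $l\le2$, so that $k_0=0$. The space $H_{h\cdot}\circ N$ has dimension $l$ on $O$; in the case (\ref{simplex}) this holds because $q_o\ne0$. By Lemma-5(iii), only the rows with $s=3$, $l=2$ and $J=\{b\}$ remain. Let $\nu^b$ span $N_{\{b\}}$. Failure would mean that $N'(H)\circ\nu^b=H_{h\cdot}\circ N$ on $O$ for generic $H$. For $b=o$ this is false at the coordinate $o$. For $b\in C\setminus\{h\}$, by symmetry it would hold also for the third point $b'$ of $C$. Then $\nu^b/\nu^{b'}$, whose values on $O$ are distinct, would preserve the plane $N'(H)|_O$ under multiplication. This is impossible for a plane in general position, as $|O|\ge3$.
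\end{proof}

Call a mark \emph{deferred} if it lies on a cell $(h,h)$ and belongs to $\bar h$. We choose the remaining parameters so that the coefficient $g_{hj}+\alpha_{aj}+\beta_{hb}$ in (\ref{block}) vanishes exactly at the positions $(i,j)$, $j\in J_i\cap C$, and $(h,i)$, $h\in J_i'$, of the marks that are not deferred.

First choose nonzero off-diagonal entries of $X$ such that $X_{hj}=-X_{h-1,j-1}$ exactly at the cells marked by both $\bar h$ and $\bar j$. This can be done on each cyclic diagonal, by Lemma-5(ii). Next, for $h\ne j$, use $Y$ to make $g_{hj}=-\alpha_{\bar hj}$ if the cell is marked by $\bar h$, and $g_{hj}=-\beta_{h\bar j}$ if it is marked by $\bar j$. Take $g_{hj}$ generic otherwise. The diagonal of $X$ is determined by (\ref{p}) up to a constant, which we take generic. For a spare $i$, put $\alpha_{ij}=-g_{hj}$ or $\beta_{hi}=-g_{hj}$ at its marks, and take generic values elsewhere.

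All the $g_{hj}$ are now nonzero, as are all $\alpha_{aj},\beta_{hb}$ with $a,b\in K$. If $g_{hj}+\alpha_{aj}=0$, the coefficient at $(a,b)$ with $b\in K$ is $\beta_{hb}\ne0$, and likewise for columns. The coefficient at $(\bar h,\bar h)$ is $\mu_{\bar h}$. So there are no other zeros.

We count in stages. At each stage we bound the dimension of the possible values of some entries, and then pass to the solutions for which these entries vanish.

By (\ref{block}), a mark at $(h,j)$ that is not deferred gives $W_{hj}=w_{j-1}$ if it is a row mark, and $W_{hj}=w_h$ if it is a column mark. These equations are independent by Lemma-5(i). So the entries of $W_{CC}$ outside the cells with deferred marks contribute at most $s^2$ minus the total number of marks in $C\times C$. Suppose now that they vanish.

Take $h\in C$ and $J=J_{\bar h}$. Apply to row $h$ its equations from (\ref{old}) and from $L(H)$, together with (\ref{weak}) for $i=\bar h$ and $\nu\in N_{J\setminus\{h\}}$. By (\ref{dup}) and (\ref{block}), they involve only $W_{hO}$ and $W_{hh}$.

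If $h\notin J$ and $W_{hh}=0$, Lemma-6 leaves $c_0-l+|J|$ dimensions for $W_{hO}$. If $h\in J$, there is one more unknown, $W_{hh}$, and one more equation, with $\nu_h\ne0$. In it we substitute
\[
W_{\bar hh}=\frac{g_{hh}W_{hh}}{\mu_{\bar h}-X_{hh}},\qquad W_{\bar h\bar h}=\frac{g_{hh}W_{hh}}{\mu_{\bar h}} .
\]
The free constant in $\diag X$ enters these equations only through the first denominator. As that denominator tends to zero, the extra equation tends, after rescaling, to $W_{hh}=0$. So for a generic constant the pair $(W_{hO},W_{hh})$ again contributes $c_0-l+|J|$ dimensions.

Columns are alike. We treat first the rows and columns with deferred marks, and then the others. This is consistent, since no cell $(h,h)$ is double.

When all these entries vanish, (\ref{dup}) and (\ref{block}) leave only the entries $W_{ij}$ with $j\in J_i$ and $W_{hi}$ with $h\in J_i'$. There are at most $l$ of them in each row or column indexed by $K$, so they vanish by (\ref{weak}). For a spare, both sets have $l$ elements. Adding the contributions gives the first bound in (\ref{bounds}); the term $\varepsilon$ comes from $o\in J_{\bar0}$. This proves Proposition-1 for $k\ge3$.

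\subsection{The cases $k\le2$}

We need a lemma and two limits.

\head{Lemma-7} Let $N,N'\subset\CC^{c+q}$ be $q$-dimensional and in general position, with $q<c$. Consider the $c^2$-dimensional space of matrices $Z$ with $ZN=0$ and $N'Z=0$. Take a set of entries with at most $c$ in each row, and with only the diagonal entry in each of some $q+1$ rows. These entries are linearly independent functionals on that space.

\begin{proof}
Write $Z_{hj}=a_hZ_0b_j$ with $Z_0\in M_c$, where any $c$ of the $a_h$, or of the $b_j$, are independent. A dependence reads $\sum_hz_ha_h=0$, where $z_h$ is a combination of the $b_j$ chosen in row $h$. Each coordinate of $(z_h)_h$ is a vector of $N'$. So if $e\le q$ of the $z_h$ vanish, then the $z_h$ span at most $q-e$ dimensions. In the $q+1$ special rows the nonzero $z_h$ are independent, so all $q+1$ must vanish. Then every $z_h$ vanishes, and the dependence is trivial.
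\end{proof}

\head{A small limit.} In (\ref{ext}) take $G^1=\diag\lambda$ on $S=\{1,\dots,n\}$, replace $y$ by $\epsilon y$, and let $\epsilon\to0$. The diagonal tends to $(\lambda,0,\dots,0)$. Any $H$ with this diagonal can be moved to match the diagonal of $G$, by Lemma-2 or (\ref{simplex}). Let $W$ be a limit of elements of $L(G)$, and put $d_j=W_{jj}$ for $j\in S$. For $i,i'\in K$, (\ref{rel}) gives
\begin{equation}\label{s1}
\begin{gathered}
W_{ij}=d_j\ \text{ if }y_{ij}\ne0,\qquad W_{ji}=d_j\ \text{ if }x_{ji}\ne0,\\
(yx)_{ii'}W_{ii'}=\sum_jy_{ij}x_{ji'}d_j .
\end{gathered}
\end{equation}
We always take $yx$ without zero entries. If $K=\{i,i'\}$, the terms of next order give
\begin{equation}\label{s2}
\begin{aligned}
\sum_h\lambda_h^{-1}y_{ih}x_{hi'}(W_{hj}-d_j)&=0&&\text{if }y_{ij}=0\ne y_{i'j},\\
\sum_hy_{i'h}x_{hi}(W_{jh}-d_j)&=0&&\text{if }x_{ji}=0\ne x_{ji'} .
\end{aligned}
\end{equation}
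For the second line we change $x_{ji}$ by $O(\epsilon)$, so that $G_{ji}=0$ exactly.

\head{A large limit.} With $F$ as in (\ref{F}), write $\CC^r=E\oplus M\oplus E'$, where $E\oplus M=\ker F$. Let a diagonalisable $D$ preserve the three summands and have disjoint spectra on $E$ and $E'$. Then $D+tF$ is similar to $D$.

The map $\Theta\mapsto\diag(\Theta F\Theta^{-1})$, into the vectors of sum zero, is a submersion at $I$. Apply the implicit function theorem to $F+D/t$. For any $p$ with the correct sum, we get $\Theta_t\to I$ such that $\Theta_t(D+tF)\Theta_t^{-1}$ has diagonal $p$.

If $D$ is invertible on $E'$, then $D+tF$ has the same kernel as $D$. Its left null vectors are $\nu'-t\nu'F(D|_{E'})^{-1}$ with $\nu'\in N'(D)$, where the second term lies in $\omega\circ E$.

\head{Case $k=l=2$.} Here $n=c+2\ge5$. Let $K=\{\sa,\sbb\}$. Use the small limit for $G$, with zeros exactly at $y_{\sa4},y_{\sa5},y_{\sbb3},x_{2\sbb}$. Then use the large limit for $H$, with $\ker D=E$. The equations of $L(H)$ become
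\[
(W\circ F)E=0,\qquad(\omega\circ E)(W\circ F)=0 .
\]
The entries $W_{\sa\sa},W_{\sbb\sbb}$ are determined by $d$ and occur nowhere else, so we omit them. Finally let $y_{\sa\cdot}\circ x_{\cdot\sbb}\to e_1$ and $y_{\sbb\cdot}\circ x_{\cdot\sa}\to e_2$. We keep the first line of (\ref{s1}), and obtain
\[
W_{\sa\sbb}=d_1,\quad W_{\sbb\sa}=W_{21}=d_2,\quad W_{23}=d_3,\quad W_{14}=d_4,\quad W_{15}=d_5 .
\]
Subtract a constant matrix to make $d_2=0$. Column $\sa$ gives $\sum_{j\in S}\omega_jf(\tau_j)d_j=0$ for the polynomials $f$ of degree at most two that vanish at $\tau_\sa$. Row $\sbb$ gives the same equation for $f=(\tau-\tau_\sbb)(\tau-\tau_3)$. So it holds for every $f$ of degree at most two. Column $\sbb$, with $f=(\tau-\tau_\sbb)(\tau-\tau_2)$, now gives $d_1=0$. This leaves $n-5$ dimensions for $d$.

If $d=0$, each of the rows and columns $\sa,\sbb$ has at most two undetermined entries, and these must vanish. By Lemma-7, $(W\circ F)_{SS}$ then lies in a space of dimension $c^2-n-4$. The total is $1+(n-5)+(c^2-n-4)=\delta$.

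\head{Case $k=2$, $l=1$, $\lambda$ constant.} Here $n=c+1\ge4$. Use the small limit for $G$, with zeros exactly at $y_{\sa3},y_{\sbb4}$. Choose $H$ with nonzero off-diagonal entries and kernels in general position. In the case (\ref{simplex}) this holds because $\lambda\ne\mu$.

By (\ref{s1}), the equations of $L(H)$ for the columns $\sa$ and $\sbb$ are two equations on $d$. As $y_{\sbb\cdot}\circ x_{\cdot\sa}$ and $y_{\sa\cdot}\circ x_{\cdot\sbb}$ vary, their coefficient vectors move independently in affine spaces of dimension $n-2\ge2$. So they are generically independent.

If $d=0$, the rows and columns $\sa,\sbb$ vanish. Then $(W\circ H)_{SS}$ has zero diagonal and is subject to the two equations (\ref{s2}). These $n+2$ conditions are generically independent, since the last two specialise to $W_{13}=W_{24}=0$ and Lemma-7 applies. The total is $(n-2)+(c^2-n-2)=\delta$.

\head{Case $k\le2$, $l=1$, $\lambda$ not constant.} Use the small limit for $H$, with $\diag\mu$, one further index $i$, and no zeros. Let $G$ be generic with diagonal $(\mu,0)$. By (\ref{s1}), the vector $d\in\CC^m$ is annihilated by $G_{i\cdot}\circ N(G)$ and $G_{\cdot i}\circ N'(G)$. If $d=0$, Lemma-7 leaves $c^2-m$ dimensions. Since $\delta=c^2-2k$, it remains to find one $G$ for which these two spaces are independent.

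Use the large limit. Let $\lambda_1$ have the least multiplicity in $\lambda$. Give $D$ the eigenvalues $0,\lambda_1$ on $E$, and two members of $\lambda$ different from $\lambda_1$ on $E'$. This is possible as $n\ge3$. We get a null vector $\nu_1\in E$ and a limiting left null vector $\nu_1'\in\omega\circ E$. Moving the $\lambda_1$-eigenline in $E$ moves the direction of $\nu_1'$. So we may assume that $\omega\circ\nu_1$ and $\nu_1'$ span $\omega\circ E=(E\oplus M)^\perp$.

If $k=2$, then $\dim M\ge2$, and $M$ supplies further null vectors $\nu_2,\nu_2'$. The functional $\omega\circ\nu_2$ vanishes on $E$ and is not in $\omega\circ E$, so it is nonzero on $M$. Choose $D|_M$ so that $\nu_2'$ is not proportional to it on $M$.

The $2k$ vectors $\omega\circ\nu_e,\nu_e'$ are thus independent. They have sum zero, so they remain independent when the coordinate $i$ is deleted. Multiplying coordinate $j$ by $\tau_j-\tau_i$ gives, up to scalars, the limits of the vectors in question. This completes the proof of Proposition-1.\qed

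\subsection{Consequences}

The inequality $(n+2)^2\le2n^2-1$ holds exactly when $n\ge5$. Theorem-2 therefore gives the following.

\head{Corollary-1} Every extreme point of $\mathcal C[\rho_1;\rho_2]$ is entangled if and only if $n=m\in\{2,3,4\}$ and $\rho_1=\rho_2=\frac1nI$. In all other cases there is a separable extreme point of rank $\lfloor\sqrt{n^2+m^2-1}\rfloor$.

\medskip
Together with Ohno's examples [6] for $n=3,4$, this answers Rudolph's question: the bound of Theorem-1 is missed only by $\mathcal C[\frac12I;\frac12I]$. In $M_2\ot M_3$, Theorem-2 shows that for any invertible marginals every extreme point of rank two is entangled, as is the one in [4], while rank three is reached by separable states.

The Choi correspondence identifies $\mathcal C[\frac1nI;\frac1nI]$ with the unital channels on $M_n$, and its separable elements with the entanglement breaking ones [5]. So we also obtain the following.

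\head{Corollary-2} The set of all unital channels on $M_n$, $n\ge2$, has an entanglement breaking extreme point if and only if $n\ge5$. The Choi ranks of such extreme points are exactly $n+2,\dots,\lfloor\sqrt{2n^2-1}\rfloor$.

\bigskip
\noindent{\bf References}
\begin{enumerate}
\item K. R. Parthasarathy, Extremal quantum states in coupled systems, Ann. Inst. H. Poincar\'e Probab. Statist. 41, 257--268 (2005).
\item L. J. Landau and R. F. Streater, On Birkhoff's theorem for doubly stochastic completely positive maps of matrix algebras, Linear Algebra Appl. 193, 107--127 (1993).
\item O. Rudolph, On extremal quantum states of composite systems with fixed marginals, J. Math. Phys. 45, 4035--4041 (2004).
\item S. Kanmani, A note on extremal states of composite quantum systems with fixed marginals, arXiv:1304.5413 (2013).
\item M. Horodecki, P. W. Shor and M. B. Ruskai, Entanglement breaking channels, Rev. Math. Phys. 15, 629--641 (2003).
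\item H. Ohno, Maximal rank of extremal marginal tracial states, J. Math. Phys. 51, 092101 (2010).
\item R. Devendra, P. Dey and S. Dey, On the rank of extremal marginal states, arXiv:2412.10041 (2024).
\item I. Bala and S. Rana, Extremal marginal states of maximal rank in $(d,d+m)$, arXiv:2605.26920 (2026).
\item B. V. R. Bhat, P. Dey and B. Saha, A complete characterization of eventually entanglement breaking unital quantum channels, arXiv:2609.24168 (2026).
\item J. Cahill, D. G. Mixon and N. Strawn, Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames, arXiv:1311.4748 (2013).
\item T. Needham and C. Shonkwiler, Toric symplectic geometry and full spark frames, arXiv:2110.11295 (2021).
\item R. Rado, A theorem on independence relations, Quart. J. Math. 13, 83--89 (1942).
\end{enumerate}

\end{document}
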